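\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\uu}{\underline u}
\allowdisplaybreaks

\title{Global Convergence to Sharp Oscillatory Traveling Waves for Weakly Degenerate Diffusion with Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The delayed porous medium equation $u_t=(u^m)_{xx}-d(u)+b(u(t-r,x))$ with non-monotone birth function has traveling waves with a sharp edge and an oscillating wake. We prove that these waves govern the Cauchy problem when the degeneracy is weak. For any delay, any birth function in a class containing all Nicholson nonlinearities, and $m>1$ close enough to $1$, every nontrivial solution with compact or semi-compact support converges exponentially, in the moving frame, to a translate of the unique sharp wave. The free boundary converges as well. The positive equilibrium may be unstable, and the oscillations of the wave need not decay. The equation has no comparison principle. We replace it by an invariant cone for differences of solutions, which comes from the spectral gap of the Airy operator.
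\end{abstract}

\section{Introduction}

We study the large time behavior of the solutions of
\begin{equation}\label{main}
\begin{cases}
u_t=(u^m)_{xx}-d(u)+b(u(t-r,x)),& x\in\R,\ t>0,\\
u(s,x)=u_0(s,x),& x\in\R,\ s\in[-r,0],
\end{cases}
\end{equation}
with $m>1$ and $r>0$. The unknown $u$ is the density of adults in a population with maturation time $r$, whose dispersal is driven by crowding. The diffusion coefficient has been scaled to $1$. The standard examples of death and birth rates are $d(s)=\delta s$ with the Nicholson function $b(s)=pse^{-s}$ or the Mackey--Glass function $b(s)=ps/(1+s^n)$. When $b$ is not monotone, \eqref{main} does not preserve the order of solutions.

For linear diffusion, the stability of oscillating waves has been studied in \cite{LLLM,CMYZ,MZZ,Solar}. These results concern perturbations that keep the exponential tail of the wave, so that the tail fixes the speed and the position. For pushed fronts, whose speed depends on the whole nonlinearity, Solar and Trofimchuk \cite{ST} proved convergence when $b$ is monotone.

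For degenerate diffusion without delay, solutions with compact support converge to the sharp wave \cite{Biro,DQZ,Garriz}. With delay, stability is known for smooth non-critical waves \cite{HJMY,LMY}. For monotone $b$, Xu, Ji, Mei and Yin proved that the sharp wave is unique \cite{Non} and that its speed is the spreading speed \cite{JDDE}. In \cite{XJMY} they constructed sharp waves for non-monotone $b$ and showed that these can oscillate, even without decay.

This leaves the question whether a real invasion takes the form of a sharp oscillatory wave. We know of no published convergence result for these waves, and none that identifies the spreading speed when $b$ is not monotone. The difficulty is that both usual methods fail. A sharp wave has no tail to fix its position, and its translates are not barriers.

We answer the question for $m$ close to $1$, with arbitrary delay and arbitrarily large data. Put $L=(m-1)^{-1/3}$. We first locate the front of any solution with an error $o(L)$. We then show that on distances of order $L$ and times of order $L^2$, the exponentially weighted difference of \emph{any} two solutions follows the equation $\rho_\tau=\sigma\rho_{zz}-\gamma z\rho$ on a half-line. The whole non-monotone part of the dynamics reduces to a Dirichlet condition. The spectral gap of this problem gives two opposite invariant cones, and a difference that avoids both decays quickly. By connectedness, any two solutions can be shifted so that their difference avoids both. Existence, uniqueness and global attractivity of the sharp wave all follow.

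Several ideas come from other settings. Replacing a KPP nonlinearity by a Dirichlet condition underlies \cite{BD,HNRR}, and the Airy operator arises in this way for time-dependent diffusivity in \cite{MZ,NRR}. Bounding the width of a front by comparing two speeds is in the spirit of \cite{Zlatos}. Cone conditions are standard in the theory of inertial manifolds \cite{MPS}. Weighted $L^1$ estimates were used for delayed degenerate equations in \cite{LMY}.

Section 2 states the results. Sections 3 and 4 give upper and lower bounds for a single solution. Section 5 proves the spectral gap for differences, and Section 6 the convergence. Section 7 deals with the wake.

\section{Main results}

We assume throughout that $b,d\in C^2([0,\infty))$ and
\begin{equation}\label{H}
\begin{gathered}
b(0)=d(0)=0,\qquad p:=b'(0)>\delta:=d'(0),\qquad \sup b<\infty,\\
d'(s)>0,\quad d''(s)\ge0,\quad b(s)>0,\quad |b'(s)|<p\qquad\text{for }s>0.
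\end{gathered}
\end{equation}
This holds for the Nicholson equation with any $p>\delta>0$, and for the Mackey--Glass equation with $p>\delta>0$ and $1\le n<3+2\sqrt2$.

\begin{definition}
An admissible solution is a bounded weak solution of \eqref{main} whose initial datum is bounded, continuous, nonnegative, not identically zero, and vanishes on $[-r,0]\times[x_0,\infty)$ for some $x_0$. Its free boundary is $\Gamma(t)=\sup\{x:u(t,x)>0\}$.

A sharp wave is a solution $\phi(c_0t-x)$ with $c_0>0$, where $\phi$ is bounded and continuous, $\phi=0$ on $(-\infty,0]$ and $\phi>0$ on $(0,\infty)$.
\end{definition}

For $\mu\ge0$ let $\Omega(\mu)>0$ be the real root of $\Omega+\delta=\mu^2+pe^{-\Omega r}$. The function $\Omega$ is strictly convex and superlinear, so $\Omega(\mu)/\mu$ has a unique minimum point $\lambda>0$. The minimum value $c$ is the linear spreading speed for $m=1$. We put $\omega=c\lambda$, $\beta=pe^{-\omega r}$ and $\Lambda=1+\beta r$. The relations $\Omega(\lambda)=\omega$ and $\Omega'(\lambda)=c$ read
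\begin{equation}\label{disp}
\omega+\delta=\lambda^2+\beta,\qquad c\Lambda=2\lambda .
\end{equation}

\begin{theorem}[Global convergence]\label{T1}
Assume \eqref{H} and let $r>0$. There is $m_0=m_0(r,b,d)>1$ such that for $1<m<m_0$ equation \eqref{main} has exactly one sharp wave $\phi(c_0t-x)$. Moreover, there is $\nu>0$ such that for every admissible solution $u$ there are $x_+\in\R$ and $C_u>0$ with
\begin{equation}\label{conv}
\int_\R e^{\lambda(x-c_0t)}\,|u(t,x)-\phi(c_0t+x_+-x)|\,dx\le C_ue^{-\nu t},\qquad t\ge0 .
\end{equation}
The difference $u(t,x)-\phi(c_0t+x_+-x)$ tends to zero exponentially, uniformly for $x\ge(c_0-\frac{\nu}{2\lambda})t$, and
\[
\lim_{t\to\infty}\big(\Gamma(t)-c_0t\big)=x_+ .
\]
\end{theorem}

For compactly supported data, the theorem applied to $u(t,-x)$ describes the left front too.

Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of the Airy function $\mathrm{Ai}$, and put $\Sigma=\frac c2\,(1+\frac12\beta c^2r^2)^{1/3}$.

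\begin{theorem}[Speed and rate]\label{T2}
As $m\to1^+$,
\[
c_0=c-\big(\alpha_1\Sigma+o(1)\big)(m-1)^{2/3},
\]
and one can take $\nu=\big(\lambda(\alpha_2-\alpha_1)\Sigma+o(1)\big)(m-1)^{2/3}$ in Theorem \ref{T1}.
\end{theorem}

\begin{theorem}[Convergence in the whole wake]\label{T3}
Suppose in addition that $d^{-1}\circ b$ has a globally asymptotically stable fixed point $\kappa$ in $(0,\infty)$, as it does for the Nicholson equation with $1<p/\delta\le e^2$. Then, in Theorem \ref{T1}, $\phi(+\infty)=\kappa$ and
\[
\lim_{t\to\infty}\ \sup_{x\ge0}|u(t,x)-\phi(c_0t+x_+-x)|=0 .
\]
\end{theorem}

Theorem \ref{T1} itself needs no stability of the positive equilibrium. Combined with the oscillation theorem of \cite{XJMY}, it gives for example the following.

\begin{corollary}[Attracting waves with non-decaying oscillations]\label{Cor}
Let $d(s)=s$ and $b(s)=16se^{-s}$, and let $r$ be sufficiently large. For all $m>1$ close enough to $1$, the globally attracting sharp wave has non-decaying oscillations around $\kappa=\log16$.
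\end{corollary}

\begin{remark}
The number $m_0$ is obtained by compactness and is not explicit. We make no claim for larger exponents such as $m=2$. For $m<m_0$, Theorem \ref{T1} includes the uniqueness conjectured in \cite[Remark 2.2]{XJMY}. We do not compare $c_0$ with the speeds of smooth waves.
\end{remark}

\section{Weighted estimates and upper bounds}

We write $\e=m-1$ and $L=\e^{-1/3}$, and always take $\e$ small in terms of $r,b,d$ and of the constants already chosen. Constants $C$ depend only on $r,b,d$ unless stated otherwise. In particular they do not depend on $\e$ or on the solution. The threshold in the phrase ``for large $t$'' may depend on both.

On each time interval of length $r$, \eqref{main} has the form $u_t=(u^m)_{xx}-d(u)+f$ with a known bounded $f\ge0$. We use the standard theory of this equation \cite{Vaz,DF,Carrillo}. Bounded nonnegative weak solutions exist, are unique, obey the comparison principle, and satisfy Kato's inequality
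\[
|u_1-u_2|_t\le|u_1^m-u_2^m|_{xx}-|d(u_1)-d(u_2)|+|f_1-f_2| .
\]
For fixed $m$ they are uniformly H\"older continuous away from the initial time. If $u(t,x)>0$ with $t\ge0$, then $u(t',x)>0$ for $t'>t$. Hence $\Gamma$ is nondecreasing, and an admissible solution has $u(t,\cdot)\not\equiv0$ for $t\ge r$. Comparison with an ODE gives $u\le B:=d^{-1}(\sup b)+1$ for large $t$.

By \eqref{H} we can fix $C_*>0$, small numbers $\zeta,\theta\in(0,1)$ and a large $\ell_0$ such that
\begin{gather}
d(s)\le(\delta+C_*s)s,\quad b(s)\ge(p-C_*s')s'\qquad\text{if }0\le s'\le s\le B,\ s'\le\zeta,\label{low}\\
\theta+12\ell_0^{-2}+\delta+C_*\zeta\le(p-C_*\zeta)e^{-\theta r}.\label{grow}
\end{gather}

\begin{lemma}\label{edge}
Let $\bar c,S>0$ and $t_0\ge0$. Suppose that $u=0$ on $[t_0-r,t_0]\times[x_1,\infty)$ and $u^\e\le\bar c^2/(4mp)$ on $[t_0,t_0+S]\times[x_1,\infty)$. Then $\Gamma(t_0+S)\le x_1+\bar c\,(S+\frac1{2p\e})$.
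\end{lemma}

\begin{proof}
Put $s_1=\bar c/(2p\e)$, $s=s_1+x_1+\bar c(t-t_0)-x$ and $\bar u=(\e\bar cs_+/(2m))^{1/\e}$. For $0<s\le s_1$,
\[
\bar u_t-(\bar u^m)_{xx}=\frac{\bar c}{2\e s}\,\bar u\ge p\,\bar u(t-r,x),
\]
and $\bar u^\e=\bar c^2/(4mp)$ at $s=s_1$. Since $b(u)\le pu$, comparison on successive intervals of length $r$ gives $u\le\bar u$ for $s\le s_1$, $t_0\le t\le t_0+S$.
\end{proof}

Taking $\bar c$ large, we see that $\Gamma(t)<\infty$ for all $t$.

Let $u_1$ be admissible, and let $u_2$ be admissible or zero. We consider times after which both have been bounded by $B$ for a time $2r$. Set $w=\max\{u_1,u_2\}$ and
\[
a=\frac{u_1^m-u_2^m}{u_1-u_2},\qquad k=\frac{d(u_1)-d(u_2)}{u_1-u_2}-\delta,\qquad q=\frac{b(u_1)-b(u_2)}{p\,(u_1-u_2)},
\]
with derivatives in place of the quotients where $u_1=u_2$. As a function of $(u_1,u_2)\in[0,B]^2$, $q$ is continuous, equals $1$ at the origin, and satisfies $|q|<1$ elsewhere. So there is $q_0<1$ such that
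\begin{equation}\label{coef}
\begin{gathered}
w^\e\le a\le mw^\e\le1+C\e,\qquad 0\le k\le Cw,\qquad 0\le1-q\le Cw,\\
q\ge-q_0,\qquad q\le q_0\ \text{ where }w\ge\zeta .
\end{gathered}
\end{equation}
By \eqref{disp}, the function $V=e^{\lambda(x-ct)}(u_1-u_2)$ solves
\begin{equation}\label{V}
V_t=(\partial_x-\lambda)^2(aV)-(\lambda^2+\beta+k)V+\beta\,(qV)(t-r,x).
\end{equation}
Define
\[
E(t)=\int_\R|V(t,x)|\,dx+\beta\int_{t-r}^t\int_\R|qV|\,dx\,ds .
\]
Integrating Kato's inequality against the weight gives
\begin{equation}\label{E1}
E'\le-\int_\R\big[\lambda^2(1-a)+k+\beta(1-|q|)\big]|V|\,dx .
\end{equation}
By \eqref{coef}, this implies
\begin{equation}\label{E2}
E'+\frac1C\int_\R\big(|1-a|+k+1-q\big)|V|\,dx\le C\e E .
\end{equation}

For the pair $(u,0)$ we write $U$ and $M$ instead of $V$ and $E$. We define the \emph{front position} of $u$ by
\[
X(t)=ct+Y(t),\qquad Y(t)=\lambda^{-1}\log M(t).
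\]
Thus $U/M=e^{\lambda(x-X(t))}u$. In this case \eqref{E1} is an equality, and $\frac d{dt}\int U\ge-C\int U$. Hence, for large $t$,
\begin{equation}\label{M}
Y'\le C\e,\qquad |X'|\le C_1,\qquad M\le C_2\int_\R U\,dx .
\end{equation}

For $0\le h_0\le L^2$, we call $(t_0,x_0)$ a \emph{seed of depth $h_0$} if $u\le B$ for $t\ge t_0$ and
\[
\int_{x_0-1}^{x_0+1}u(t_0,x)\,dx\ge e^{-\lambda h_0}.
\]
Put $a_0=\min\{\frac12,\frac{c^2}{64p}\}$.

\begin{lemma}\label{upper}
Every admissible solution has a seed of depth at most $C$, and for large $t$
\begin{equation}\label{up}
u(t,x)\le C\max\{e^{-\lambda(x-X(t))},\,a_0^{1/\e}\},\qquad x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The function $v=(u-a_0^{1/\e})_+$ satisfies $v_t\le(\mathsf av_x)_x+pu(t-r,x)$ weakly, with $\mathsf a=m\max\{u^\e,a_0\}\in[a_0,2B]$. In one dimension, the local boundedness theorem for uniformly parabolic equations \cite[Ch.~III]{LSU} allows an $L^2$ source. It gives
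\begin{equation}\label{loc}
u(t,x)\le a_0^{1/\e}+C\|u\|_{L^\infty(Q)}^{1/2}\|u\|_{L^1(Q)}^{1/2},\qquad Q=(t-r-1,t)\times(x-1,x+1).
\end{equation}
Let $P(t,x)$ be the maximum in \eqref{up}. By \eqref{M} it varies on $Q$ by a bounded factor, and $\|u\|_{L^1(Q)}\le CP(t,x)$ by the definition of $X$. The finite number $\bar S=\limsup_{t\to\infty}\sup_xu/P$ therefore satisfies $\bar S\le1+C\bar S^{1/2}$. This proves \eqref{up}.

Suppose that $u\le\zeta$ for all large $t$. Then the positive bounded function $I(t)=\int u/\cosh(x/\ell_0)\,dx$ satisfies
\[
I'\ge-(\ell_0^{-2}+\delta+C_*\zeta)I+(p-C_*\zeta)I(t-r).
\]
By \eqref{grow} it grows at least like $e^{\theta t}$, a contradiction. So $u$ exceeds $\zeta$ at arbitrarily large times. At such a point \eqref{loc} gives $\|u\|_{L^1(Q)}\ge1/C$, which provides the seed.
\end{proof}

\section{Lower bounds and location of the front}

In this section we show that $X(t)$ locates the transition from $u\ge\zeta$ to exponentially small values with an error $o(L)$. Let
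\[
L^{3/4}\le\ell\le L,\qquad R=L^3/\ell^2,\qquad\text{so that}\qquad \e R=\ell^{-2},\quad \ell\le R\le\ell^2 .
\]
We use the bump $\Theta(s)=(1-s^2)_+^3$, for which $\Theta''=(1-s^2)_+(30s^2-6)\ge-6\Theta$.

\begin{lemma}\label{seed}
Let $(t_0,x_0)$ be a seed of depth $h_0$, and $t_1=t_0+\ell$. Then
\begin{align}
u&\ge e^{-\lambda h_0-C\ell}&&\text{for }t_1-r\le t\le t_1,\ |x-x_0|\le(c+1)\ell,\label{s1}\\
u&\ge\min\{\zeta,e^{-\lambda h_0-C\ell+\theta(t-t_1)}\}&&\text{for }t\ge t_1,\ |x-x_0|\le\ell.\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Take $t_0=x_0=0$. Let $v$ solve $v_\tau=(v^m)_{xx}$ with a continuous datum $0\le v_0\le u(0,\cdot)$, supported in $[-1,1]$ and of mass $\mu=e^{-\lambda h_0}/2$. With $\delta_1=d'(B)$, comparison gives
\[
u(t,x)\ge e^{-\delta_1t}v(\tau,x),\qquad\tau=\int_0^te^{-\e\delta_1s}\,ds .
\]
For $t\in[\ell-r,\ell]$ we have $\tau\in[\ell/2,\ell]$.

Let $\mathcal B$ be the Barenblatt solution of mass $\mu$. Aleksandrov reflection \cite{Vaz} gives $v(\tau,x)\ge v(\tau,x')$ for $x'\ge|x|+2$. The porous medium equation preserves the order of mass distribution functions \cite{Vaz83}, so
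$\int_{x+1}^\infty\mathcal B\le\int_x^\infty v\le\int_{x-1}^\infty\mathcal B$. Therefore
\[
3v(\tau,x)\ge\int_{|x|+2}^{|x|+5}v\ge\int_{|x|+3}^{|x|+4}\mathcal B\ge\mathcal B(\tau,|x|+4).
\]
Now
\[
\mathcal B(\tau,x)=H\Big(1-\frac{\e x^2}{2m(m+1)\tau H^\e}\Big)_+^{1/\e},
\]
where $H^{1+\e/2}$ is comparable to $\mu/\sqrt\tau$, uniformly in $\e$. Since $h_0\le L^2$, $H^\e$ is close to $1$. Hence $\mathcal B\ge\mu e^{-C\ell}$ for $|x|\le(c+2)\ell$, and \eqref{s1} follows.

Let $A(t)$ be the right side of \eqref{s2}. We have $A'\le\theta A$, $A(t-r)\ge e^{-\theta r}A(t)$ and $(\Theta^m)''\ge-12\Theta$. By \eqref{low}, \eqref{grow} and \eqref{s1}, stepwise comparison gives $u\ge A(t)\Theta((x-x_1)/\ell_0)$ for $t\ge t_1$ and every $|x_1|\le\ell$. This proves \eqref{s2}.
\end{proof}

\begin{lemma}\label{barrier}
There is $K=K(r,b,d)>0$ with the following property. Let $Z,h$ be Lipschitz functions on $[t_1-r,t_2]$ with $2\ell\le h\le L^{7/4}$, $|h'|\le1/\ell$, $-1/\ell\le Z'\le0$, and
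\[
Z'\le-K(\ell^{-2}+\e h)\quad\text{on }(t_1,t_2).
\]
Put
\[
\uu(t,x)=e^{-\lambda(x-ct-Z(t))}\,\Theta(s),\qquad s=\frac{x-ct-Z(t)-h(t)}\ell .
\]
If $u\le B$ for $t\ge t_1-r$ and $u\ge\uu$ for $t\in[t_1-r,t_1]$, then $u\ge\uu$ for $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
By the method of steps we may assume that $u(t-r,\cdot)\ge\uu(t-r,\cdot)$. It then suffices to show that
\[
\mathcal R:=\big[(\uu^m)_{xx}-d(\uu)+b(u(t-r,x))-\uu_t\big]/\uu\ge0\qquad\text{for }|s|<1 .
\]
Let $J=-\Theta'/(\ell\Theta)=6s/(\ell(1-s^2))$ and $\underline a=m\uu^\e$. Direct computation gives
\[
\frac{\uu_t}\uu=\omega+\lambda Z'+(c+Z'+h')J,\qquad
\frac{(\uu^m)_{xx}}\uu\ge\underline a\,\frac{\uu_{xx}}\uu\ge\underline a\Big(\lambda^2+2\lambda J+\frac{J^2}2-\frac6{\ell^2}\Big).
\]
For $|\eta|\le1/10$ we have $\Theta(s+\eta)\ge\Theta(s)+\eta\Theta'(s)-C\eta^2\Theta(s)$. This follows from convexity if $|s|\ge3/5$, and from Taylor's formula otherwise. Replacing $t$ by $t-r$ increases $s$ by $\eta=cr/\ell+O(\ell^{-2})$ and does not decrease $Z$. Since $\uu\le e^{-\lambda\ell}\le\ell^{-2}$, \eqref{low} yields
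\[
b(u(t-r,x))/\uu\ge\beta-\beta crJ-C|J|/\ell-C/\ell^2 .
\]
Adding these estimates and using both identities in \eqref{disp}, we get
\[
\mathcal R\ge-\lambda Z'+(\underline a-1)(\lambda^2+2\lambda J)+\tfrac12\underline aJ^2-C|J|/\ell-C/\ell^2 .
\]
Since $\Theta\ge(1+\ell|J|)^{-3}$, we have $e^{-2\lambda\e h}(1+\ell|J|)^{-3\e}\le\underline a\le m$. In particular $\underline a\ge\frac12|J|^{-1/2}$ for $|J|\ge1$. So $\mathcal R\ge\frac14|J|^{3/2}-C|J|\ge0$ when $|J|$ exceeds some constant $J_0$. When $|J|\le J_0$ we have $|\underline a-1|\le C\e h\le\frac12$, and so $\mathcal R\ge-\lambda Z'-C(\e h+\ell^{-2})$. This is nonnegative if $K$ is large.
\end{proof}

\begin{lemma}\label{transport}
For each $A\ge1$ there is $C_A$ such that the following holds for small $\e$. Let $(t_0,x_0)$ be a seed of depth $h_0\le AR$. Then there is an affine function $Z_1$ with slope $-3K\ell^{-2}$ and $Z_1(t_0)\ge x_0-ct_0-h_0-C_A\ell$, such that for $t\ge t_0+C_AR\ell$
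\[
u(t,ct+Z_1(t)+\xi)\ge e^{-\lambda\xi}\quad(2\ell\le\xi\le3R),\qquad Y(t)\ge Z_1(t).
\]
\end{lemma}

\begin{proof}
Let $t_1=t_0+\ell$. On $[t_1-r,t_1]$ take $h=h_0+C_3\ell$ and $Z=x_0-ct_0-h$. By \eqref{s1}, $u\ge\uu$ there if $C_3\ge2$ is large. Put $A'=A+C_3+3$ and $S=A'R\ell$, and fix $t\ge t_1+2S$ and $\xi\in[2\ell,3R]$.

Let $h$ move linearly to $2\ell$ on $[t_1,t_1+S]$, stay there until $t-S$, and move linearly to $\xi$ on $[t-S,t]$. Take $Z'=-3K\ell^{-2}$ in the middle phase, and $Z'=-(3+A')K\ell^{-2}$ in the other two. Lemma \ref{barrier} applies and gives $u(t,ct+Z(t)+\xi)\ge e^{-\lambda\xi}$. Here
\[
Z(t)=x_0-ct_0-h_0-C_3\ell-2KA'^2R/\ell-3K\ell^{-2}(t-t_1)=:Z_1(t),
\]
and $R/\ell\le\ell$. Integrating in $\xi$ gives $M(t)\ge e^{\lambda Z_1(t)}$.
\end{proof}

\begin{proposition}\label{front}
Every admissible solution satisfies
\begin{equation}\label{F0}
\liminf_{t\to\infty}Y(t)/t\ge-3KL^{-2}.
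\end{equation}
Moreover, let $\ell=L^{3/4}$ and $\xi=x-X(t)$. There is $x_u\in\R$ such that for large $t$
\begin{align}
Y(t+s)&\ge Y(t)-C\ell-3Ks\ell^{-2}&&\text{for }s\ge0,\label{F1}\\
u(t,x)&\ge e^{-\lambda\xi_+-C\ell}&&\text{for }x\ge x_u,\ \xi\le L^{3/2},\label{F2}\\
u(t,x)&\ge\zeta&&\text{for }x\ge x_u,\ \xi\le-C\ell.\label{F3}
\end{align}
\end{proposition}

\begin{proof}
Lemmas \ref{upper} and \ref{transport} with $\ell=L$ give \eqref{F0}. From now on $\ell=L^{3/4}$, so $R=L^{3/2}$.

Let $A=20KC_2/\lambda^2$. Call a large time $t$ \emph{good} if $\int_{\xi\le AR}U\ge\frac12\int U$. By \eqref{up}, $u^\e\le1-\lambda A/(2\ell^2)$ for $\xi\ge AR$. At a time that is not good, \eqref{E1} and \eqref{M} therefore give
\[
Y'\le\frac\lambda M\int(u^\e-1)U\,dx\le C\e-\frac{\lambda^2A}{4C_2\ell^2}\le-\frac{4K}{\ell^2}.
\]
By \eqref{F0}, the closed set of good times is unbounded.

At a good time $t_0$ we have $\int_{\xi\le AR}e^{\lambda\xi}u\ge1/(2C_2)$, and the region $\xi\le-\ell$ contributes at most $Be^{-\lambda\ell}/\lambda$. Hence there is $\xi_0\in[-\ell,AR]$ with
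\[
\int_{|\xi-\xi_0|\le1}u\,dx\ge\frac{e^{-\lambda\xi_0}}{CR}\ge e^{-\lambda(\xi_0+\ell)} .
\]
This is a seed of depth $\xi_0+\ell\le(A+1)R$. Lemma \ref{transport} provides a function $Z_1$ with $Z_1(t_0)\ge Y(t_0)-C\ell$, and its conclusions hold from time $t_0+S$ on, where $S=C_{A+1}R\ell\le C\ell^3$.

Given a large $t$, let $t_0$ be the last good time not exceeding $t-S$. Then
\[
Z_1(t)\le Y(t)\le Y(t_0)-3K\ell^{-2}(t-S-t_0)+C\e S\le Z_1(t)+C\ell .
\]
Lemma \ref{transport} now gives \eqref{F1}, and also \eqref{F2} in the range $2\ell\le\xi\le R$.

Suppose that all this holds for $t\ge t'$, and set $x_u=X(t')+(C_1+3)\ell$. Let $t\ge t'$, $x\ge x_u$ and $\xi\le2\ell$. There is $t_0\in[t',t]$ with $x-X(t_0)=(C_1+3)\ell$. By what we have proved, $(t_0,x)$ is a seed of depth at most $C\ell$. By \eqref{M}, $t-t_0\ge\ell+(3\ell-\xi)/C_1$. So \eqref{s2} gives the rest of \eqref{F2}, and \eqref{F3}.
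\end{proof}

For each admissible $u$ we fix $t_u$ so large that the estimates of Section 3 and Proposition \ref{front} hold for $t\ge t_u$, together with
\begin{equation}\label{tu}
X(t)-x_u\ge L^2,\qquad\int_t^\infty\!\!\int_{-\infty}^{x_u}Be^{\lambda(x-cs)}\,dx\,ds\le e^{-\omega t/2}M(t).
\end{equation}
This is possible by \eqref{F0}. The same $t_u$ serves for all spatial translates of $u$, with $x_u$ translated accordingly.

\section{A spectral gap for differences of solutions}

Put $\sigma=(1+\frac12\beta c^2r^2)/\Lambda$ and $\gamma=\lambda^3/\Lambda$. The operator $\mathcal A=-\sigma\partial_z^2+\gamma z$ on $(0,\infty)$, with a Dirichlet condition, has the simple eigenvalues
\[
\mu_j=\alpha_j\sigma^{1/3}\gamma^{2/3}=\lambda\alpha_j\Sigma .
\]
Its normalized eigenfunctions $e_j$ are multiples of $\mathrm{Ai}((\gamma/\sigma)^{1/3}z-\alpha_j)$, with $e_1>0$. We extend them by zero to $z\le0$.

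For a pair $(u_1,u_2)$ as in Section 3, let $M=\max\{M_1,M_2\}$ and $X=ct+\lambda^{-1}\log M$. Thus $X$ is the position of the leading front. Define
\begin{align*}
N(t)&=E(t)+e^{-\omega t/2}M(t),\\
F(t)&=\int_\R e_1\Big(\frac{x-X(t)}L\Big)\Big[V(t,x)+\beta\int_{t-r}^t(qV)(s,x)\,ds\Big]dx .
\end{align*}
The second term of $N$ only serves to absorb the region $x\le x_u$.

\begin{proposition}\label{gap}
There is $C_0=C_0(r,b,d)\ge1$ with the following properties.

{\rm(i)} Let $\bar T\ge2$. If $\e$ is small enough, then for all pairs, all $t\ge\max\{t_{u_1},t_{u_2}\}$ and all $T\in[2,\bar T]$,
\begin{align}
|F(t+TL^2)-e^{-\mu_1T}F(t)|&\le\tfrac12e^{-\mu_2T}N(t),\label{G1}\\
N(t+TL^2)&\le C_0\big(e^{-\mu_1T}|F(t)|+e^{-\mu_2T}N(t)\big).\label{G2}
\end{align}
For $u_2=0$ only $t\ge t_{u_1}$ is required.

{\rm(ii)} For each $\eta>0$ there is $\vartheta_0>0$ such that, if $\e$ is small enough, $u_2=0$, $t\ge t_{u_1}$ and $F(t)\le\vartheta_0N(t)$, then $N(t+2L^2)\le\eta N(t)$.
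\end{proposition}

\begin{proof}
Take any sequence of exponents, pairs, admissible initial times and numbers $T_n\in[2,\bar T]$ with $\e_n\to0$ and $T_n\to T$. We identify the limit along a subsequence, and mostly omit the index $n$.

Exchanging $u_1$ and $u_2$ if necessary, we assume that $u_1$ leads at the initial time $t$. We move the origin to $(t,X_1(t))$ and divide $V,E,F,N$ by $N(t)$. Equation \eqref{V} is unchanged, and now $N(0)=1$. Put
\[
t_*=T_nL^2,\qquad\tilde V=V\mathbf 1_{0\le t\le t_*},\qquad \tau=\frac t{L^2},\quad z=\frac{x-ct}L,\qquad W(\tau,z)=L\tilde V(t,x).
\]
By \eqref{E2},
\begin{equation}\label{diss}
\sup_{[0,t_*]}E+\iint\big(|1-a|+k+1-q\big)|\tilde V|\,dx\,dt\le C .
\end{equation}

\emph{Step 1: the coefficients.} On $[0,t_*]$, \eqref{M} and \eqref{F1} give $|X_1-ct|\le CL^{3/4}$ and $X_2-ct\le1$. Also $x_{u_1}\le-L^2$ by \eqref{tu}. By \eqref{up} and \eqref{F2}, $\log w=-\lambda Lz_++O(L^{3/4})$ for bounded $z$. Together with \eqref{coef}, \eqref{up} and \eqref{F3}, this gives the following, uniformly in $t\in[0,t_*]$, for each fixed $A>1$:
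\begin{itemize}
\item[(a)] $a\to1$ uniformly for $|z|\le A$;
\item[(b)] $L^2(1-a)\to\lambda z$ and $L^2(k+1-q)\to0$ uniformly for $1/A\le z\le A$;
\item[(c)] $L^2(1-a)\ge\lambda A/2$ for $z\ge A$ and large $n$;
\item[(d)] $q\le q_0$ for $z\le-1/A$, $x\ge x_{u_1}$ and large $n$.
\end{itemize}
By \eqref{tu}, $\iint_{x\le x_{u_1}}|\tilde V|\le1$. So (c), (d) and \eqref{diss} imply
\begin{equation}\label{tight}
\limsup_n\iint_{z\ge A}|W|\,dz\,d\tau\le\frac CA,\qquad\lim_n\iint_{z\le-1/A}|W|\,dz\,d\tau=0 .
\end{equation}

We next prove that $W$ is precompact in $L^1(\R^2)$. Weak compactness would not be enough, because $V$ changes sign.

\emph{Step 2: small scales.} Let $V^\eta=\tilde V*\varrho_\eta$, where $\varrho_\eta$ is a mollifier in $(t,x)$ of radius $\eta<1/2$. We claim that for each $A$
\begin{equation}\label{small}
\lim_{\eta\to0}\limsup_n\ L^{-2}\iint_{|z|\le A}|\tilde V-V^\eta|\,dx\,dt=0 .
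\end{equation}
Let $Q$ be a unit square meeting $\{|z|\le A\}$, and suppose that the concentric square $Q'$ of side $3$ lies in $\{0<t<t_*\}$. Take a cutoff $\chi\in C_c^\infty(Q')$ equal to $1$ within distance $1/2$ of $Q$. By \eqref{V},
\[
(\partial_t-\partial_x^2+1)(\chi V)=\partial_x^2\big((a-1)\chi V\big)+\partial_xf_1+f_0,
\]
where
\[
\|f_0\|_1+\|f_1\|_1\le CI_Q,\qquad I_Q=\iint_{Q'}\big(|V|+|qV|(t-r,x)\big).
\]
Let $g(t,x)$ be the heat kernel and $\mathcal K=e^{-t}g\mathbf 1_{t>0}$. Both $\mathcal K$ and $\mathcal K_x$ lie in $L^1\cap L^{4/3}(\R^2)$. So $P=\mathcal K*f_0+\mathcal K_x*f_1$ satisfies $\|P\|_{4/3}\le CI_Q$ and $\|P-P*\varrho_\eta\|_1\le o_\eta(1)I_Q$. The parabolic Calder\'on--Zygmund estimate \cite[Ch.~IV]{LSU} gives
\[
\|\chi V-P\|_{4/3}\le C\|a-1\|_{L^\infty(Q')}\|\chi V\|_{4/3}<\infty .
\]
By (a) and absorption, $\|\chi V-P\|_{4/3}\le o_n(1)I_Q$. Hence
\[
\|\tilde V-V^\eta\|_{L^1(Q)}\le\big(o_\eta(1)+o_n(1)\big)I_Q,
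\]
uniformly in $Q$. We sum over a tiling and use $\sum I_Q\le C\bar TL^2$. The times within distance $3$ of $0$ or $t_*$ contribute only $O(1)$. This proves \eqref{small}.

\emph{Step 3: large scales.} Let
\[
\mathcal Lv=v_t-v_{xx}+2\lambda v_x+\beta\big(v-v(t-r,x)\big).
\]
By \eqref{V}, we have in $\R^2$
\begin{equation}\label{LV}
\mathcal L\tilde V=(\partial_x-\lambda)^2\big((a-1)\tilde V\big)-k\tilde V-\beta\big((1-q)\tilde V\big)(t-r,x)+\mathsf S_0-\mathsf S_{t_*},
\end{equation}
where $\mathsf S_s=V(s,x)\,\delta_{t=s}+\beta(qV)(t-r,x)\mathbf 1_{s\le t\le s+r}$ is a measure of total variation $E(s)$. By \eqref{diss}, $\|\mathcal LV^\eta\|_{L^1(\R^2)}\le C_\eta$. Moreover $V^\eta=G*\mathcal LV^\eta$, where
\[
G(t,x)=\sum_{0\le i<t/r}\frac{(\beta s_i)^i}{i!}e^{-\beta s_i}\,g(s_i,x-2\lambda s_i),\qquad s_i=t-ir,
\]
is the forward fundamental solution of $\mathcal L$. We claim that for every $T'>0$
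\begin{equation}\label{llt}
G_L(\tau,z):=LG(t,x)\longrightarrow\Lambda^{-1}g(\sigma\tau,z)\quad\text{in }L^1((0,T')\times\R).
\end{equation}

Write $i=i_0+j$ with $i_0=\beta t/\Lambda$. Then $i-\beta s_i=\Lambda j$ and $s_i=t/\Lambda-rj$. By \eqref{disp}, $x-2\lambda s_i=Lz+cr\Lambda j$. For fixed $\tau>0$ and $j=O(L)$, Stirling's formula shows that the Poisson weight in $G$ is asymptotic to $(2\pi i_0)^{-1/2}e^{-(\Lambda j)^2/(2i_0)}$. These terms form a Riemann sum for $\Lambda^{-1}$ times a convolution of two Gaussians, with total variance $2t/\Lambda+c^2r^2i_0=2\sigma t$. All terms are nonnegative, so $\liminf G_L\ge\Lambda^{-1}g(\sigma\tau,z)$ pointwise.

On the other hand, $\Pi(t)=\int G\,dx$ satisfies $\Pi(t)+\beta\int_{t-r}^t\Pi=1$ for $t>0$. Hence $\Lambda\int_0^t\Pi\le t+r$, and $\limsup\int_0^{T'}\!\int G_L\le T'/\Lambda$. Now \eqref{llt} follows as in Scheff\'e's lemma.

For fixed $\eta$, the rescaling of $V^\eta$ is the convolution of $G_L$ with a bounded sequence in $L^1$, supported in a bounded range of $\tau$. By \eqref{llt} and the Kolmogorov--Riesz theorem, it is precompact in $L^1_{\rm loc}$. With \eqref{small} and \eqref{tight}, we conclude that along a subsequence
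\[
\Lambda W\to\rho\quad\text{in }L^1(\R^2),\qquad\rho=0\text{ outside }[0,T]\times[0,\infty).
\]

\emph{Step 4: the limit equation.} Along a further subsequence, the images of $\mathsf S_0$ and $\mathsf S_{t_*}$ in the variables $(\tau,z)$ converge vaguely to measures $\delta_{\tau=0}\otimes\rho_0$ and $\delta_{\tau=T}\otimes\rho_T$, with $\|\rho_0\|\le1$. The function $e_1$ is continuous and vanishes at infinity, and $X(t_*)-ct_*=o(L)$. Therefore
\begin{equation}\label{Flim}
F(0)\to\langle\rho_0,e_1\rangle,\qquad F(t_*)\to\langle\rho_T,e_1\rangle .
\end{equation}
By \eqref{diss} we may also assume that $L^2[\lambda^2(1-a)+k+\beta(1-q)]W$ converges vaguely to a finite measure $\varsigma$. By (b), $\varsigma=\gamma z\rho$ in $\{z>0\}$.

For $\psi=\psi(\tau,z)\in C_c^\infty(\R^2)$, Taylor's formula gives
\[
\mathcal L^*\psi=L^{-1}(c\Lambda-2\lambda)\psi_z-L^{-2}\Lambda(\psi_\tau+\sigma\psi_{zz})+O(L^{-3}),
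\]
and the first term vanishes by \eqref{disp}. We test \eqref{LV} with $\psi$. On the right side, the $x$-derivatives and the time shift of $\psi$ cause errors $O(1/L)$, by \eqref{diss}. In the limit,
\[
\rho_\tau-\sigma\rho_{zz}=-\varsigma+\delta_{\tau=0}\otimes\rho_0-\delta_{\tau=T}\otimes\rho_T\quad\text{in }\R^2 .
\]
The right side is a finite measure. It vanishes on $\{z<0\}$ because $\rho$ does. So for a smooth test function that vanishes at $z=0$, only $\{z>0\}$ contributes.

We take as test function the $j$-th Airy eigenfunction, smoothly continued to $z<0$, times a function of $\tau$. A cutoff at large $z$ is removed using the decay of $\mathrm{Ai}$. We obtain
\[
\Big(\frac d{d\tau}+\mu_j\Big)\langle\rho(\tau),e_j\rangle=\langle\rho_0,e_j\rangle\delta_{\tau=0}-\langle\rho_T,e_j\rangle\delta_{\tau=T}\quad\text{in }\R .
\]
Since $\rho$ vanishes for $\tau\notin[0,T]$, it follows that
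\begin{equation}\label{rho}
\langle\rho_T,e_1\rangle=e^{-\mu_1T}\langle\rho_0,e_1\rangle,\qquad
\rho(\tau)=\sum_je^{-\mu_j\tau}\langle\rho_0,e_j\rangle e_j\quad\text{for a.e. }\tau\in(0,T).
\end{equation}
The series converges in $L^1$, because $\mu_j$ grows like $j^{2/3}$ while $\|e_j\|_1\|e_j\|_\infty$ grows at most polynomially. We have also used that an $L^1$ function orthogonal to all $e_j$ is zero. This is seen by applying $e^{-s\mathcal A}:L^1\to L^2$ and letting $s\to0$.

\emph{Step 5: conclusion.} By \eqref{E2},
\[
E(t_*)\le\frac{e^{C\e L^2}}{L^2}\int_{t_*-L^2}^{t_*}E\,dt\le\frac{\Lambda e^{C\e L^2}}{L^2}\int_{t_*-L^2-r}^{t_*}\int_\R|V|\,dx\,dt .
\]
The second term of $N(t_*)$ is at most $e^{(C\e-\omega/2)t_*}$, which tends to $0$. So, by \eqref{rho},
\begin{equation}\label{Nlim}
\limsup_nN(t_*)\le\int_{T-1}^T\|\rho(\tau)\|_1\,d\tau\le\frac{C_0}2\big(e^{-\mu_1T}|\langle\rho_0,e_1\rangle|+e^{-\mu_2T}\big),
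\end{equation}
where $C_0\ge1$ depends only on $\sigma$ and $\gamma$. By \eqref{Flim}, \eqref{rho} and \eqref{Nlim}, no sequence with $\e_n\to0$ can violate \eqref{G1} or \eqref{G2} for all $n$. This proves (i).

If (ii) fails, there is a sequence with $u_2=0$, $T_n=2$, $F(0)\to0$ and $N(t_*)>\eta$. Then $\rho_0\ge0$ and $\langle\rho_0,e_1\rangle=0$, so $\rho_0$ vanishes on $(0,\infty)$. Hence $\rho=0$, which contradicts the first inequality in \eqref{Nlim}.
\end{proof}

\section{Convergence to the sharp wave}

Let $\vartheta_0$ be given by Proposition \ref{gap}(ii) with $\eta=e^{-8\lambda K}$. Fix $T\ge2$ so large that
\[
\vartheta:=e^{-(\mu_2-\mu_1)T}<\min\{\vartheta_0,1/(4C_0)\},
\]
and take $\e$ small enough for Proposition \ref{gap} with $\bar T=2T$. Put
\begin{equation}\label{nu}
\nu=L^{-2}\big(\mu_2-\mu_1-T^{-1}\log(4C_0)\big)>0 .
\end{equation}

We say that a pair lies in the cone $\mathcal C_\pm$ at time $t$ if $\pm F(t)>\vartheta N(t)$. In that case, for $T'\in[T,2T]$, we have $e^{-\mu_2T'}N(t)\le e^{-\mu_1T'}|F(t)|$. So \eqref{G1} and \eqref{G2} give
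\begin{equation}\label{in}
\frac12\le\frac{F(t+T'L^2)}{e^{-\mu_1T'}F(t)}\le2,\qquad N(t+T'L^2)\le4C_0|F(t+T'L^2)| .
\end{equation}
Thus the pair lies in the same cone at all times from $t+TL^2$ on. If instead it lies in neither cone at time $t$, then \eqref{G2} gives
\begin{equation}\label{out}
N(t+TL^2)\le2C_0e^{-\mu_2T}N(t).
\end{equation}

\begin{lemma}\label{single}
If $u$ is admissible, then $(u,0)$ lies in $\mathcal C_+$ for all large $t$. For large $t_0$ there is $C_u$ such that
\begin{equation}\label{Mgrowth}
C_u^{-1}\big(\tfrac12e^{-\mu_1T}\big)^n\le M(t_0+nTL^2)\le C_u\big(2e^{-\mu_1T}\big)^n,\qquad n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
If the pair never entered $\mathcal C_+$, Proposition \ref{gap}(ii) would give $M(t_u+2nL^2)\le e^{-8\lambda Kn}N(t_u)$, contrary to \eqref{F0}. So it enters $\mathcal C_+$, and lies there at all large times. Then $\vartheta M\le F\le\|e_1\|_\infty M$, and \eqref{in} gives \eqref{Mgrowth}.
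\end{proof}

\begin{lemma}\label{sync}
For any two admissible solutions $u_1,u_2$ there is $\xi\in\R$ such that, as $t\to\infty$,
\[
|X_1(t)-X_2(t)-\xi|+\int_\R e^{\lambda(x-X_1(t))}|u_1(t,x)-u_2(t,x-\xi)|\,dx=O(e^{-\nu t}).
\]
\end{lemma}

\begin{proof}
Choose $t_0\ge\max\{t_{u_1},t_{u_2}\}$ so large that $(u_1,0)$ and $(u_2,0)$ lie in $\mathcal C_+$ from $t_0$ on, and put $t_n=t_0+nTL^2$. Let $I_\pm$ be the set of $\xi$ for which the pair $(u_1,u_2(\cdot,\cdot-\xi))$ lies in $\mathcal C_\pm$ at some $t_n$.

These sets are open, since $F(t_n)$ and $N(t_n)$ are continuous in $\xi$. They are disjoint by \eqref{in}. As $\xi\to-\infty$, the weighted mass $e^{\lambda\xi}M_2$ of the translate tends to $0$. So $F(t_0)$ and $N(t_0)$ tend to their values for $(u_1,0)$, and $I_+\ne\emptyset$. Translating both solutions leaves $F/N$ unchanged, and exchanging them reverses its sign. Hence $I_-$ contains all large $\xi$.

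Since $\R$ is connected, some $\xi$ lies in neither set. For this $\xi$, \eqref{out} and \eqref{Mgrowth} give
\[
E(t_n)/M_1(t_n)=O\big((4C_0\vartheta)^n\big)=O(e^{-\nu t_n}).
\]
By \eqref{E2} and \eqref{M} this extends to all large $t$. The lemma follows, since $\int|V|\le E$ and $|M_1-e^{\lambda\xi}M_2|\le E$.
\end{proof}

\begin{lemma}\label{bounded}
For every admissible solution, $\limsup_{t\to\infty}(\Gamma(t)-X(t))<\infty$.
\end{lemma}

\begin{proof}
Let $\xi_1=|\log a_0|/(\lambda\e)$. By \eqref{up}, for large $t$ and $x\ge X(t)+\xi_1$ we have $u^\e\le2a_0\le c^2/(16mp)$. We apply Lemma \ref{edge} with $\bar c=c/2$ and $x_1=\max\{\Gamma(t),X(t)+\xi_1+C_1S\}$. By \eqref{F1}, $X(t+S)\ge X(t)+\frac34cS-CL^{3/4}$. So $H=\Gamma-X$ satisfies
\[
H(t+S)\le\max\{H(t),\xi_1+C_1S\}-\frac{cS}4+CL^{3/4}+\frac c{4p\e}.
\]
For a fixed large $S$ the last three terms have a negative sum. Iterating proves the lemma.
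\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} Let $u$ be admissible and $s\ge0$. Then $u(\cdot+s,\cdot)$ is admissible, with front position $X(\cdot+s)$. By Lemma \ref{sync}, $X(t+s)-X(t)$ has a limit as $t\to\infty$. This limit is additive in $s$ and at most $C_1s$ in modulus, so it equals $c_0s$ for some $c_0$. Thus $X(t)/t\to c_0$, and $c_0>0$ by \eqref{F0}. Lemma \ref{sync} also gives
\[
\int_\R e^{\lambda(x-X(t))}|u(t,x)-u(t+s,x+c_0s)|\,dx\to0 .
\]
By H\"older continuity, $u(t+t_n,x+X(t_n))$ converges locally uniformly along some $t_n\to\infty$. The limit is a bounded entire solution, and it is a function $\phi(c_0t-x)$ of $c_0t-x$ alone. By \eqref{F3}, $\phi\ge\zeta$ near $+\infty$. By Lemma \ref{bounded}, $\phi=0$ near $-\infty$. Positivity persists in time, so $\{\phi>0\}$ is a half-line. After a translation, $\phi$ is a sharp wave.

\emph{Convergence of the solution.} The wave is an admissible solution, and its front position is $c_0t$ plus a constant. Lemma \ref{sync}, with $u_1$ the wave and $u_2$ any admissible solution $u$, gives \eqref{conv}. In particular the $L^1$ norm of the difference on $\{x\ge(c_0-\frac\nu{2\lambda})t\}$ is $O(e^{-\nu t/2})$. Interpolation with the uniform H\"older bound gives exponential decay in the supremum norm there.

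\emph{Convergence of the free boundary.} Let $H(t)=\Gamma(t)-c_0t-x_+$. Since $\phi>0$ on $(0,\infty)$, we have $\liminf H\ge0$. By Lemmas \ref{sync} and \ref{bounded}, $\bar H=\limsup H$ is finite. Suppose that $\bar H>0$, and put
\[
S=\bar H/c_0,\qquad x_1=c_0t+x_++\tfrac32\bar H .
\]
For large $t$ we have $\Gamma(t)\le x_1$. The limiting wave vanishes on $[t,t+S]\times[x_1,\infty)$, so the supremum of $u$ on this set tends to $0$. For any $\bar c>0$, Lemma \ref{edge} therefore gives
\[
H(t+S)\le\tfrac12\bar H+\bar c\Big(S+\frac1{2p\e}\Big)\quad\text{for large }t .
\]
Letting $t\to\infty$ and then $\bar c\to0$, we get $\bar H\le\bar H/2$, a contradiction. Hence $H\to0$.

\emph{Uniqueness.} Any sharp wave $\tilde\phi(\tilde ct-x)$ is admissible, with $\Gamma(t)=\tilde ct$. So $\tilde c=c_0$ and $x_+=0$. The left side of \eqref{conv} is then independent of $t$, and therefore $\tilde\phi=\phi$.
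\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $t^{-1}\log M(t)\to\lambda(c_0-c)$, \eqref{Mgrowth} gives
\[
|\lambda L^2(c_0-c)+\mu_1|\le T^{-1}\log2 .
\]
As $\e\to0$, the number $T$ can be taken arbitrarily large. Both assertions follow from this, \eqref{nu} and $\mu_j=\lambda\alpha_j\Sigma$.
\end{proof}

\section{Behavior of the wake}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $v$ be an entire solution with values in $[\zeta,B]$, and let $I=[\inf v,\sup v]$. Its birth term takes values in $b(I)$. Comparison with solutions of ODEs started at times tending to $-\infty$ gives $I\subset(d^{-1}\circ b)(I)$. A globally asymptotically stable fixed point attracts compact sets uniformly, so iterating this inclusion gives $I=\{\kappa\}$.

Now let $u$ be admissible. Repeated use of \eqref{s2} shows that $u\ge\zeta$ on any given compact set for large $t$. Let $t_n\to\infty$, $x_n\ge0$ and $c_0t_n-x_n\to\infty$. By \eqref{F3}, every locally uniform limit of $u(\cdot+t_n,\cdot+x_n)$ takes values in $[\zeta,B]$, and so equals $\kappa$. Applied to the wave itself, this gives $\phi(+\infty)=\kappa$. Thus both $u$ and the wave tend to $\kappa$ uniformly for $0\le x\le(c_0-\frac\nu{2\lambda})t$. Theorem \ref{T1} covers the remaining $x$.
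\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By \cite[Theorem 2.3]{XJMY} there is a sharp semi-wavefront in the sense of that paper. By uniqueness it is our wave. We use \cite[Theorem 2.6]{XJMY} with $d(s)=s$. It states that if $b'(\kappa)<-1$ and $(b(s)-\kappa)(s-\kappa)<0$ on $[b(\max b),\max b]\setminus\{\kappa\}$, then every semi-wavefront faster than a threshold $c^*$ has non-decaying oscillations around $\kappa$. By its definition through the characteristic equation at $\kappa$, $c^*=(m\kappa^{m-1})^{1/2}\hat c(r)$ with $\hat c$ independent of $m$. The same theorem gives $r\hat c(r)\to\pi(-b'(\kappa)-1)^{-1/2}$ as $r\to\infty$.

In our case $b(b(\max b))>3>\kappa$, so the sign condition holds by unimodality. Also $b'(\kappa)=1-\log16$, so $r\hat c(r)\to\pi(\log16-2)^{-1/2}<3.6$.

On the other hand, if $cr\le4$, then \eqref{disp} gives $4\lambda/r\ge\lambda^2-1+16e^{-4\lambda}$. Since $1-s^2\le2(1-s)\le\frac12e^{3-4s}<16e^{-4s}$, the function $(s^2-1+16e^{-4s})/s$ has a positive infimum on $(0,\infty)$. So $cr>4$, and hence $c>\hat c(r)$, for all large $r$. For such $r$, Theorem \ref{T2} gives $c_0>c^*$ when $m$ is close to $1$.
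\end{proof}

\end{document}
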